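\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title{\bf Berry--Esseen Bounds for Projection Parameters With Dimension Proportional to the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study inference for the coefficients of the best linear predictor with $n$ observations and $d$ covariates, assuming neither a linear model nor sparsity. Let $\kappa$ be the largest kurtosis of a linear combination of the covariates. We show that $\sqrt n$-inference is possible when $\kappa d$ is at most a small universal multiple of $n$, and impossible when $\kappa d\ge 6n$. Throughout the first range, and under finite moment conditions, we prove a Berry--Esseen bound for the maximum of the studentized coordinates of a debiased estimator and construct confidence rectangles with asymptotically exact coverage. For one contrast, scaled by its true standard error, the Normal approximation holds at the optimal rate $n^{-1/2}$. The sandwich variance is attained whenever $d=o(n)$, and in general only then. Earlier results required $d=o(\sqrt n)$ for the studentized maximum and $d\log^2n=o(n)$ for one contrast.
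\end{abstract}

\section{Introduction}

A linear regression can be fitted whether or not the regression function is linear. Its target is the projection parameter $\beta=\Sigma^{-1}\E[XY]$, where $\Sigma=\E[XX^\top]$. \citet[Theorem 10]{KRW}, henceforth KRW, proved a Berry--Esseen bound for the largest studentized coordinate of the least squares estimator of $\beta$. With enough moments, and up to logarithms, their bound vanishes when $d=o(\sqrt n)$. They asked what limiting distribution to expect in higher dimensions, and whether some confidence set works for all $d\le n$.

We determine the range of $d$ up to a universal constant. Least squares itself can have a bias of order $d/n$ \citep{Mammen,CKR}, so the confidence set needs a different center. Once $d$ is proportional to $n$ it also needs a different variance estimator. The limit is still Gaussian, but the error is no longer an average of influence functions up to a negligible remainder.

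\subsubsection*{Related Work}

\citet{CKR} reached $d=o(n^{2/3})$, up to logarithms, for one contrast by estimating the leading bias term. See \citet{Lin} for the jackknife in this regime. Corrections of higher order by $U$-statistics go back to \citet{Robins}; see also \citet{KV} and \citet{ZLZ}. For bilinear forms in $\Sigma^{-1}$ and bounded data, \citet{LMNR} and \citet{LLGL} obtain asymptotic normality when $d\lesssim n/\log^3n$.

The closest work, and the widest range known to us, is \citet{CK}. They prove asymptotic normality of one contrast under fourth moment conditions when $d\log^2(en)=o(n)$. For sub-Gaussian covariates their Berry--Esseen rate is $n^{-1/2}+(d/n)^{1/3}$. Our point estimator has the same form as theirs, and we claim no novelty for it. Proportional dimensions have been treated when the linear model is correct or nearly so \citep{CJN,Lu}. Those results do not cover general projection parameters.

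Our proofs use the invariance principle for multilinear polynomials \citep{Rotar,MOO}, the smooth maximum of \citet{CCK13}, second order Poincar\'e inequalities \citep{Chatterjee,NPR}, and the exchangeable pair argument of \citet{SZ} and \citet{Zhang}. Our variance estimator is the balanced half-sample method of \citet{McCarthy}. \citet{RS} use half-samples for high-dimensional $U$-statistics that are asymptotically linear.

\subsubsection*{Summary of Contributions}

All upper bounds hold when $\kappa(d+\log n)\le cn$, with $c$ universal.
\begin{itemize}
\item Theorem~\ref{thm:linear} gives a $\sqrt n$-consistent estimator of every contrast under fourth moments. Its variance exceeds the sandwich variance by a factor $1+O(d/n)$.
\item Theorem~\ref{thm:single} gives the Berry--Esseen rate $n^{-1/2}$ for one contrast, with no dependence on $d$.
\item Theorem~\ref{thm:main} is the main result. It treats the studentized maximum, as KRW do. Under the moment conditions for which KRW allow $d=o(\sqrt n)$, and under weaker ones, the bound vanishes on the whole range above. Theorem~\ref{thm:boot} gives confidence rectangles.
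\item Theorem~\ref{thm:lower} shows that the range cannot be enlarged by more than a constant factor, and that $d=o(n)$ is necessary for the sandwich variance.
\end{itemize}
The usual variance bound for a degenerate $U$-statistic of order $k$ contains a factor $k!$, which costs powers of $\log n$ when $k\asymp\log n$. We avoid it by replacing the observations with Gaussians and writing sums over distinct indices as averages of ordinary matrix powers.

\subsection*{Problem Formulation and Notation}

The observations $(X_i,Y_i)\in\R^d\times\R$, $1\le i\le n$, are i.i.d.\ copies of $(X,Y)$, and $\Sigma$ is invertible. Put
\[
\varepsilon=Y-X^\top\beta,\qquad V=\E[XX^\top\varepsilon^2],\qquad \psi_i=\Sigma^{-1}X_i\varepsilon_i,\qquad \Xi_0=n^{-1}\Sigma^{-1}V\Sigma^{-1}.
\]
Thus $\Xi_0$ is the sandwich variance. Let $B+1\ge4$ be a power of two with $n^{1/4}\le B\le n^{1/2}$. We assume that $B+1$ divides $n$, which can be arranged by discarding $O(n^{1/4})$ observations. Set $m=n/2$ and $L=\lceil4\log_2n\rceil$.

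\paragraph{Notation} We write $|x|$ for the Euclidean norm, $|x|_r$ for the $\ell_r$ norm, $|x|_\Sigma=|\Sigma^{1/2}x|$, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. Also $(m)_k=m(m-1)\cdots(m-k+1)$, and $\sum^{\ne}$ is a sum over tuples of distinct indices.

\paragraph{Outline} Section~\ref{sec:linear} defines and expands the estimator. Section~\ref{sec:rates} contains the Berry--Esseen bounds, Section~\ref{sec:sets} the confidence sets and Section~\ref{sec:lower} the lower bounds. Proofs are in the appendix.

\section{An Expansion under Fourth Moments}\label{sec:linear}

In this section $C$ is universal and we assume only the following.
\begin{description}
\item[(K)] $\kappa:=\sup_{|u|=1}\E(u^\top\Sigma^{-1/2}X)^4<\infty$, and $V\preceq\overline\lambda\Sigma$ for some $0<\overline\lambda<\infty$.
\item[(D)] $\kappa(d+\log n)\le cn$, where $c>0$ is a sufficiently small universal constant.
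\end{description}
The procedure uses neither $\kappa$ nor $\overline\lambda$. It starts from a pilot estimator, which need not be consistent.

\begin{lemma}\label{lem:pilot}
From $m$ observations one can construct a symmetric matrix $\Omega$ and a vector $\beta_0$ such that, with probability at least $1-2n^{-2}$,
\begin{equation}\label{eq:pilot}
\|I-\Sigma^{1/2}\Omega\Sigma^{1/2}\|_\op\le1/4,\qquad|\beta_0-\beta|_\Sigma\le4n\overline\lambda^{1/2}.
\end{equation}
\end{lemma}

For $S\subset\{1,\dots,n\}$ with $|S|=m$, compute $(\Omega,\beta_0)$ from $S^c$ and put
\begin{equation}\label{eq:T}
T(S)=\beta_0+\sum_{k=1}^L\frac1{(m)_k}\sum^{\ne}_{i_1,\dots,i_k\in S}\Big\{\prod_{j=1}^{k-1}(I-\Omega X_{i_j}X_{i_j}^\top)\Big\}\Omega X_{i_k}(Y_{i_k}-X_{i_k}^\top\beta_0).
\end{equation}
Given the pilot, this is unbiased for a truncated Neumann series for $\beta$. We compare it with $U(S)=\sum_{k=1}^LU_k(S)$, where
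\[
U_k(S)=\frac1{(m)_k}\sum^{\ne}_{i_1,\dots,i_k\in S}\Big\{\prod_{j=1}^{k-1}(I-\Sigma^{-1}X_{i_j}X_{i_j}^\top)\Big\}\psi_{i_k}.
\]
The $U_k(S)$ are centered, mutually uncorrelated and free of the pilot.

\begin{proposition}\label{prop:oracle}
With probability at least $1-Cn^{-2}$, $\;|T(S)-\beta-U(S)|_\Sigma\le\overline\lambda^{1/2}n^{-2}$.
\end{proposition}

Write $B+1=2^h$ and divide the indices into equal groups labelled by $x\in\{0,1\}^h$. Each nonzero $b\in\{0,1\}^h$ defines a half-sample, the union of the groups with $b^\top x$ even. Call these half-samples $S_1,\dots,S_B$. Any two of them share $m/2$ indices. Define
\[
\widetilde\beta=\frac{T(S_1)+T(S_1^c)}2,\qquad D_b=\frac{T(S_b)-T(S_b^c)}2,\qquad\widehat\Xi=\frac1B\sum_{b=1}^BD_bD_b^\top .
\]
The matrix $\widehat\Xi$ estimates $\Xi:=\frac12\Cov(U(S_1))$.

\begin{theorem}\label{thm:linear}
Under (K) and (D),
\[
\widetilde\beta-\beta=\frac1n\sum_{i=1}^n\psi_i+Q_n+R_n,
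\]
where $\Pp(|R_n|_\Sigma>\overline\lambda^{1/2}n^{-2})\le Cn^{-2}$, the vector $Q_n$ is centered and uncorrelated with the first term, and
\[
0\preceq\Xi-\Xi_0=\Cov(Q_n)\preceq C\,\frac{\kappa d}n\cdot\frac{\overline\lambda\,\Sigma^{-1}}n .
\]
\end{theorem}

Suppose that $\kappa$ is bounded and $V$ is comparable to $\Sigma$. If $d=o(n)$ and $a^\top\psi_i$ satisfies Lindeberg's condition, it follows that $a^\top(\widetilde\beta-\beta)/(a^\top\Xi_0a)^{1/2}$ is asymptotically standard Normal.

\begin{remark}\label{rem:comp}
Any pilot that satisfies \eqref{eq:pilot} with probability $1-O(n^{-2})$ may be used. Given the pilot, $T(S)$ has a randomized approximation that takes polynomially many arithmetic operations and still satisfies Proposition~\ref{prop:oracle}; see Appendix~\ref{app:linear}. We do not know a polynomial time algorithm for the pilot of Lemma~\ref{lem:pilot}.
\end{remark}

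\section{Explicit Berry--Esseen Rates}\label{sec:rates}

We now use the moment assumptions of KRW, with finite $q$ and $q_x$ and with $1/q_{xy}=1/q+1/q_x$.
\begin{description}
\item[(E)($q$)] $\|\varepsilon\|_q\le K_y$.
\item[(X)($q_x$)] $\|u^\top\Sigma^{-1/2}X\|_{q_x}\le K_x$ for all unit vectors $u$.
\item[($\Sigma$-$V$)] $V\succeq\underline\lambda\Sigma$ for some $\underline\lambda>0$.
\end{description}
If $q_x\ge4$ and $q_{xy}\ge2$, then (K) holds with $\kappa\le K_x^4$ and $\overline\lambda=K_x^2K_y^2$. In this section and the next, $C$ depends only on $(q,q_x,K_x,K_y,\underline\lambda)$. The constant $c$ in (D) remains universal. Theorem~\ref{thm:linear} gives
\begin{equation}\label{eq:sandwich}
\Xi_0\preceq\Xi\preceq(1+Cd/n)\,\Xi_0 .
\end{equation}

\begin{theorem}\label{thm:single}
Assume (D), (E), (X) and ($\Sigma$-$V$), with $q_x\ge8$ and $q_{xy}\ge4$. For every $a\ne0$,
\[
\sup_{t\in\R}\left|\Pp\left(\frac{a^\top(\widetilde\beta-\beta)}{(a^\top\Xi a)^{1/2}}\le t\right)-\Phi(t)\right|\le\frac C{\sqrt n}.
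\]
\end{theorem}

This rate is optimal already for $d=1$, $X=1$ and a Rademacher error. By \eqref{eq:sandwich}, the bound with $\Xi_0$ in place of $\Xi$ is $C(n^{-1/2}+d/n)$.

For simultaneous inference, fix nonzero $a_1,\dots,a_N\in\R^d$. The case treated by KRW is $N=d$ and $a_j=e_j$. Put $\sigma_j^2=a_j^\top\Xi a_j$ and $\widehat\sigma_j^2=a_j^\top\widehat\Xi a_j$. Let $G$ be centered Gaussian with $\Cov(G_j,G_k)=a_j^\top\Xi a_k/(\sigma_j\sigma_k)$, and let $\Psi(t)=\Pp(|G|_\infty\le t)$.

\begin{theorem}[Studentized maximum]\label{thm:main}
Assume (D), (E), (X) and ($\Sigma$-$V$), with $q_x>4$ and $q_{xy}>2$. Let $s=\min\{3,q_{xy}\}$, $p=\min\{s,q_x/2\}$ and
\[
r_n=\log^2n\left\{\left(\frac{N^{s/q_x}}{n^{s/2-1}}\right)^{\frac1{s+1}}+\left(\Big(\frac dn\Big)^{p/2}\frac{N^{p/q_x}}{n^{p/2-1}}\right)^{\frac1{p+1}}\right\}.
\]
Then
\[
\sup_{t\ge0}\left|\Pp\left(\max_{j\le N}\frac{|a_j^\top(\widetilde\beta-\beta)|}{\widehat\sigma_j}\le t\right)-\Psi(t)\right|\le Cr_n .
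\]
Moreover, $\max_j|\widehat\sigma_j/\sigma_j-1|\le Cr_n$ with probability at least $1-Cr_n$.
\end{theorem}

Take $N=d$. If $q_x\ge6$ and $q_{xy}\ge3$, then
\[
r_n\le2\log^2n\,\big(d^{3/q_x}/\sqrt n\big)^{1/4}.
\]
More generally, $r_n$ vanishes polynomially fast on the whole range (D) as soon as $q_x>6$ and $2/q_x+1/q<1/2$. If $4<q_x\le6$ and $q_{xy}\ge3$, it vanishes for $d=o(n^{q_x/6})$, up to logarithms.

KRW assume $q_{xy}\ge4$, which forces $q_x>4$, and never allow more than $d=o(\sqrt n)$. Our range is therefore strictly larger under every moment condition that they consider. We also need no lower bound on the eigenvalues of $\Cov(G)$. For small $d$, however, their rate is faster than $r_n$.

\section{Confidence Sets for the Projection Parameters}\label{sec:sets}

We work under the assumptions of Theorem~\ref{thm:main} and consider the rectangles
\[
\mathcal R(t)=\{\theta\in\R^d:|a_j^\top(\widetilde\beta-\theta)|\le t\widehat\sigma_j\text{ for all }j\le N\}.
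\]

\subsection{The \v Sid\'ak Method}

Let $t_\alpha$ solve $(2\Phi(t)-1)^N=1-\alpha$. The inequality of \citet{Sidak} gives $\Psi(t_\alpha)\ge1-\alpha$, so $\mathcal R(t_\alpha)$ covers $\beta$ with probability at least $1-\alpha-Cr_n$. By \eqref{eq:sandwich}, with probability at least $1-Cr_n$ its $j$th side has length at most
\[
C\sqrt{\frac{\log(2N/\alpha)\;a_j^\top\Sigma^{-1}V\Sigma^{-1}a_j}n}.
\]
This is the order of the width in KRW.

\subsection{Bootstrap}

Draw independent standard Normal multipliers $g_1,\dots,g_B$ and set $\widehat G_j=B^{-1/2}\sum_bg_ba_j^\top D_b/\widehat\sigma_j$. Let $\widehat\Psi$ be the distribution function of $|\widehat G|_\infty$ given the data, and let $\widehat t_\alpha$ be its $(1-\alpha)$-quantile.

\begin{theorem}\label{thm:boot}
With probability at least $1-Cr_n$, $\sup_t|\widehat\Psi(t)-\Psi(t)|\le C(r_n\log n)^{1/2}$. Moreover,
\[
\sup_{0<\alpha<1}\big|\Pp(\beta\in\mathcal R(\widehat t_\alpha))-(1-\alpha)\big|\le C(r_n\log n)^{1/2}.
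\]
\end{theorem}

\section{Sharpness of the Dimension Requirements}\label{sec:lower}

Fix $\kappa\ge3$. Let $X=(\kappa/3)^{1/2}bW$ and $Y=X^\top\beta+\varepsilon$, where $b\sim\mathrm{Bernoulli}(3/\kappa)$, $W\sim N(0,I_d)$ and $\varepsilon\sim N(0,1)$ are independent. The kurtosis is $\kappa$ and $\Sigma=V=I$. All moments are bounded uniformly in $d$ and $\beta$. The next result is a version of the classical Bayes argument for the minimaxity of least squares; compare \citet{Mourtada}.

\begin{theorem}\label{thm:lower}
In this model, for every estimator $\widehat\beta_1$ and every $t>0$,
\[
\inf_{\beta\in\R^d}\Pp_\beta(|\widehat\beta_1-\beta_1|\le t)\le\frac{3n}{\kappa d}.
\]
If $\kappa=3$ and $d\le n$, the left side is also at most $\E[2\Phi(t\chi_{n-d+1})-1]$, where $\chi_k^2$ is a chi-square variable with $k$ degrees of freedom.
\end{theorem}

Apply the first bound to the midpoint of a confidence interval of level $1-\alpha$. If $\kappa d\ge6n$, then for every $t$ the worst-case probability that its length exceeds $t$ is at least $1/2-\alpha$. So no informative confidence set works for all $d\le n$ under moment assumptions alone. If $d/n\to\gamma\in(0,1)$, the second bound shows that an asymptotic variance valid for all $\beta$ is at least $1/(1-\gamma)$ times the sandwich variance.

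\section{Conclusion}

Up to a universal constant, $\sqrt n$-inference for projection parameters is possible exactly when $\kappa d\lesssim n$. The limit is Gaussian throughout this range, and half-samples estimate its covariance.

Three questions remain open. We have not found the best constant $c$. The rate in Theorem~\ref{thm:main} is at best about $n^{-1/8}$, and we do not know whether the studentized maximum can match Theorem~\ref{thm:single}. Finally, the procedure is not yet practical, since the polynomial in Remark~\ref{rem:comp} has high degree.

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proofs of the Results from Section~\ref{sec:linear}}\label{app:linear}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
We use the median of means in every direction \citep[cf.][]{Depersin}. Form $M=\lceil C_1(d+\log n)\rceil$ disjoint blocks of size $\lfloor m/M\rfloor$, with Gram matrices $\widehat\Sigma_1,\dots,\widehat\Sigma_M$. By (D) the block size is at least $3200\kappa$. Call block $j$ bad for $u$ if $|u^\top(\widehat\Sigma_j-\Sigma)u|>u^\top\Sigma u/20$. By Chebyshev's inequality this has probability at most $1/8$.

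Badness is decided by the signs of two quadratic polynomials in $u\in\R^d$. The corresponding class of sets therefore has VC dimension at most $Cd$ \citep{GJ}. If the universal constant $C_1$ is large enough, the VC inequality shows that, with probability at least $1-n^{-2}$, at most $3M/8$ blocks are bad for any one $u$. Work on this event.

Let $\mu(u)$ be the median of the numbers $u^\top\widehat\Sigma_ju$. Let $\widetilde\Sigma$ have least Frobenius norm among the symmetric matrices $A$ such that $0.95\,u^\top Au\le\mu(u)\le1.05\,u^\top Au$ for all $u$. The matrix $\Sigma$ is feasible, so $\frac{19}{21}\Sigma\preceq\widetilde\Sigma\preceq\frac{21}{19}\Sigma$. Take $\Omega=\widetilde\Sigma^{-1}$.

Let $\beta_0$ be the least squares estimator. The blocks cover at least half of the $m$ observations, so the full Gram matrix is at least $\Sigma/4$. Hence $|\beta_0-\beta|_\Sigma\le4|m^{-1}\sum\psi_i|_\Sigma$. The last norm has second moment at most $\overline\lambda d/m\le\overline\lambda$, and Markov's inequality completes the proof. When $\Omega$ or $\beta_0$ is undefined, set it to zero.
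\end{proof}

\paragraph{Normalization} In Appendices~\ref{app:linear}, \ref{app:main} and \ref{app:aux} we change coordinates so that $\Sigma=I$, and rescale $Y$ so that $\overline\lambda=\kappa$. Both \eqref{eq:pilot} and \eqref{eq:T} respect these changes. Put
\[
H_i=X_iX_i^\top-I,\qquad\xi_i=X_i\varepsilon_i,\qquad Z_i=(H_i,\xi_i).
\]
These are centered elements of the space $\Z$ of pairs $z=(\Delta,g)$ with $\Delta$ symmetric. On $\Z$ and its complexification use the norm $|z|_\Z=\max\{\|\Delta\|_\op,|g|\}$. For unit vectors $u,v$,
\begin{equation}\label{eq:weak}
\Var(u^\top H_iv)\le\kappa,\qquad\Var(u^\top\xi_i)\le\kappa .
\end{equation}
Let $Z_i'=\Lambda\gamma_i$ be centered Gaussian with the covariance of $Z_i$, where the $\gamma_i$ are independent standard Gaussian vectors, independent of the data.

A function of inputs $(z_i)$ is \emph{multi-affine} if it is affine in each $z_i$. With independent centered inputs, its first two moments depend only on their covariances. In particular they do not change when $Z_i$ is replaced by $Z_i'$.

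\paragraph{Sums over distinct indices} Let $Q$ be a homogeneous polynomial on $\Z$ of degree $k\le L$, with symmetric $k$-linear form $\check Q$. Set $\mathbb U[Q]=(m)_k^{-1}\sum^{\ne}\check Q(z_{i_1},\dots,z_{i_k})$, with indices in $S$. Then $U_k(S)$ is $\mathbb U[Q_k]$ evaluated at $(Z_i)$, where
\[
Q_k(\Delta,g)=(-\Delta)^{k-1}g .
\]
Let $w_i$ be independent copies of $w=2e^{\mathrm i\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on $[0,2\pi]$. Then $\E w=1$ and $\E w^j=0$ for $j\ge2$. Averaging over $(w_i)$ removes exactly the terms with a repeated index, which gives the following variant of the polarization formula:
\begin{equation}\label{eq:phase}
\mathbb U[Q]=\frac{m^k}{(m)_k}\,\E_wQ(\bar z),\qquad\bar z=\frac1m\sum_{i\in S}w_iz_i .
\end{equation}
Here $m^k/(m)_k\le2^k$, because (D) implies $L\le m/2$.

\begin{lemma}\label{lem:norm}
There is a universal $c_1>0$ with the following property. Let $\bar z=m^{-1}\sum_{i\in S}c_iZ_i'$, with fixed complex $|c_i|\le3$. If $r\ge2$ and $\kappa(d+rL)\le c_1m$, then
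\[
\big\||\bar z|_\Z^j\big\|_r\le100^{-j}\min\{1,C(r\kappa d/m)^{1/2}\},\qquad1\le j\le L .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:weak} and a $1/4$-net of the sphere, $|Z_1'|_\Z$ is at most twice the largest absolute value of $2\cdot9^d$ centered Gaussians of variance at most $\kappa$. The real and imaginary parts of $\bar z$ are each distributed as $\theta Z_1'$ for some $0\le\theta\le3/\sqrt m$. Hence $\||\bar z|_\Z^j\|_r\le\{C\kappa(d+rj)/m\}^{j/2}$. For small $c_1$, each of the $j$ factors on the right is at most $1/200$. For the second bound use $d+rj\le2rjd$ in one factor.
\end{proof}

We choose $c$ in (D) so that $\kappa(d+4L)\le c_1m/2$.

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Condition on a pilot satisfying \eqref{eq:pilot}, and let $e=\beta-\beta_0$. Then $T(S)-\beta$ is a symmetric multi-affine function of $(Z_i)_{i\in S}$. When all its inputs equal $z=(\Delta,g)$, its value is, with $M(z)=I-\Omega(I+\Delta)$,
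\[
P(z)=-e+\sum_{k=0}^{L-1}M(z)^k\Omega\{(I+\Delta)e+g\}.
\]
By polarization a symmetric multi-affine function is determined by these values. So $T(S)-\beta=\sum_{k=0}^L\mathbb U[P_k]$, where $P_k$ is the homogeneous part of $P$ of degree $k$. Summing the geometric series gives
\[
P(z)-(I+\Delta)^{-1}g=-M(z)^L\{e+(I+\Delta)^{-1}g\}.
\]
For complex $z$ with $|z|_\Z\le1/5$ we have $\|M(z)\|_\op\le1/2$, so the right side has norm at most $2^{-L}(|e|+1)$. Cauchy's estimate, with $Q_0=0$, yields
\[
|P_k(z)-Q_k(z)|\le2^{-L}(|e|+1)(5|z|_\Z)^k\qquad\text{for all complex }z .
\]
Compute the $L^2$ norm with Gaussian inputs, using \eqref{eq:phase} and Lemma~\ref{lem:norm}:
\[
\big\||T(S)-\beta-U(S)|\big\|_2\le2^{-L}(|e|+1)\sum_{k\ge0}10^k100^{-k}\le C\sqrt\kappa\,n^{-3}.
\]
Markov's inequality and Lemma~\ref{lem:pilot} finish the proof.
\end{proof}

For a unit vector $a$, let $f_k(\gamma)$ be $\sqrt m\,a^\top U_k(S)$ evaluated at the Gaussian inputs. For a direction $h=(h_i)_{i\in S}$ put $|h|_*=m^{-1/2}\sum_i|h_i|\le|h|$. Let $|\nabla f_k|_*$ and $|\nabla^2f_k|_*$ be the norms of the first and second derivatives as linear and bilinear forms with respect to $|\cdot|_*$. They dominate the Euclidean and operator norms.

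\begin{lemma}\label{lem:deriv}
For $r$ as in Lemma~\ref{lem:norm} and $1\le k\le L$,
\[
\big\||\nabla f_k|_*\big\|_r\le C\sqrt\kappa\,20^{-k},\qquad\big\||\nabla^2f_k|_*\big\|_r\le C\kappa\,20^{-k}/\sqrt m .
\]
For $k\ge2$, the first bound also holds with an extra factor $(r\kappa d/m)^{1/2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:weak}, $|\Lambda h_i|_\Z\le\sqrt\kappa|h_i|$. A direction $h$ therefore moves $\bar z$ by at most $2(\kappa/m)^{1/2}|h|_*$. Since $Q_k$ is a product of $k$ linear factors, \eqref{eq:phase} gives
\[
|\nabla f_k|_*\le2^{k+1}k\sqrt\kappa\,\E_w|\bar z|_\Z^{k-1},\qquad|\nabla^2f_k|_*\le2^{k+2}k(k-1)\kappa m^{-1/2}\,\E_w|\bar z|_\Z^{k-2}.
\]
Apply Lemma~\ref{lem:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $Q_n=\frac12\sum_{k\ge2}\{U_k(S_1)+U_k(S_1^c)\}$. Proposition~\ref{prop:oracle} bounds $R_n$. The Gaussian Poincar\'e inequality and Lemma~\ref{lem:deriv} give, for $k\ge2$,
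\[
m\Var(a^\top U_k(S))=\Var(f_k)\le C\kappa(\kappa d/m)400^{-k}.
\]
Sum over $k$ and undo the normalization.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:comp}]
The proofs use the pilot only through \eqref{eq:pilot}. For the computation we use color coding \citep{AYZ,HS}. Let $T_k$ be the $k$th summand in \eqref{eq:T}. On equal inputs with $|z|_\Z\le1/5$ it is bounded by $C(|e|+1)$. The proof of Proposition~\ref{prop:oracle} then shows that $\||T_k|\|_2\le Cn\sqrt\kappa$, given the pilot.

Color the indices independently and uniformly with $k$ colors. Keep only the tuples whose colors are distinct, and multiply by $k^k/k!\le e^k$. Given the data, the result is unbiased for $T_k$. Dynamic programming over sets of colors computes it in $O(2^knd^2)$ operations. Given the coloring, each Hoeffding component of $T_k$ is multiplied by a number in $[0,e^k]$, so the $L^2$ norm grows by at most $e^k\le en^6$. An average over $n^{22}$ colorings thus approximates $T_k$ within $C\sqrt\kappa\,n^{-4}$ in $L^2$.
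\end{proof}

\section{Proofs of the Main Results from Sections~\ref{sec:rates} and~\ref{sec:sets}}\label{app:main}

Constants may now depend on $(q,q_x,K_x,K_y,\underline\lambda)$. We may assume that $n$ is large, since otherwise the claims hold for large $C$.

For a multi-affine function $F$ and a set $J$ of indices, let $\partial_JF$ be the sum of the terms of $F$ that contain every input in $J$. Thus $\partial_iF=F-F|_{z_i=0}$. A \emph{hybrid} is a choice of $Z_i$ or $Z_i'$ for each input. The following bound is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:infl}
Let $A$ be an $N\times d$ matrix whose rows have norm at most one. Let $2<p\le\min\{q_x/2,q_{xy}\}$, with either $p\le3$, or $p=4$ and $N=1$. For every hybrid, $1\le k\le L$ and $J\subset S$ with $|J|\in\{1,2\}$,
\[
\Big\|\big|\sqrt m\,A\,\partial_JU_k(S)\big|_{q_x}\Big\|_p\le C\,10^{-k}N^{1/q_x}m^{-|J|/2}\eta_k,
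\]
where $\eta_1=1$ and $\eta_k=(d/m)^{1/2}$ for $k\ge2$. For $k=1$ the bound holds for all $2\le p\le q_{xy}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $W_k=a^\top\{U_k(S_1)+U_k(S_1^c)\}/\{2(a^\top\Xi a)^{1/2}\}$ and $W=\sum_kW_k$. By Proposition~\ref{prop:oracle} it suffices to prove the bound for $W$. Since $a^\top\Xi a\ge\underline\lambda|a|^2/n$, Lemma~\ref{lem:infl} gives, for every hybrid and $i\ne j$,
\begin{equation}\label{eq:L4}
\|\partial_iW_k\|_4\le C10^{-k}n^{-1/2},\qquad\|\partial_{\{i,j\}}W_k\|_4\le C10^{-k}n^{-1}.
\end{equation}

\emph{Step 1: Stein's method.} Put $W^\sharp=\sum_kW_k/k$. Let $\Delta_i$ and $\Delta_i^\sharp$ be the decrements of $W$ and $W^\sharp$ when $Z_i$ is replaced by an independent copy $Z_i^*$. Then $\sum_i\E[\Delta_i^\sharp\mid Z]=\sum_i\partial_iW^\sharp=W$.

Let $f$ be the bounded solution of $f'(x)-xf(x)=\mathbf 1\{x\le t\}-\Phi(t)$. Then $|f'|\le1$, and $f'$ is the difference of two nondecreasing functions bounded by one \citep[Lemma 2.3]{CGS}. Exchanging $Z_i$ and $Z_i^*$ gives
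\[
\E[Wf(W)]=\frac12\sum_i\E\Big[\Delta_i^\sharp\int_{-\Delta_i}^0f'(W+u)\,du\Big].
\]
For nondecreasing $g$, the same exchange gives
\[
\E\Big|\Delta_i^\sharp\int_{-\Delta_i}^0\{g(W+u)-g(W)\}\,du\Big|\le\E\big[|\Delta_i^\sharp|\Delta_i\{g(W)-g(W-\Delta_i)\}\big]=2\E\big[|\Delta_i^\sharp|\Delta_ig(W)\big].
\]
Consequently, as in \citet{Zhang},
\begin{equation}\label{eq:stein}
|\Pp(W\le t)-\Phi(t)|\le\E\Big|1-\frac12\sum_i\Delta_i^\sharp\Delta_i\Big|+2\,\E\Big|\sum_i|\Delta_i^\sharp|\Delta_i\Big| .
\end{equation}

\emph{Step 2: conditionally centered terms.} Let $\E_i$ integrate out $(Z_i,Z_i^*)$. Let $t_i$ denote either $|\Delta_i^\sharp|\Delta_i$ or $\Delta_i^\sharp\Delta_i-\E_i[\Delta_i^\sharp\Delta_i]$. In both cases $\E_it_i=0$, so for $i\ne j$
\[
\E[t_it_j]=\E[(t_i-\E_jt_i)(t_j-\E_it_j)].
\]
By \eqref{eq:L4}, $\|t_i\|_2\le C/n$ and $\|t_i-\E_jt_i\|_2\le\|t_i-t_i|_{z_j=0}\|_2\le Cn^{-3/2}$. Hence $\E(\sum_it_i)^2\le C/n$.

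What remains of \eqref{eq:stein} is the deviation of $\sum_i\E_i[\partial_iW^\sharp\,\partial_iW]$ from its mean, which is $\E W^2=1$. It suffices to prove that, for all $i$ and $l\le k$,
\begin{equation}\label{eq:goal}
\Var\big(n\E_i[\partial_iW_k\,\partial_iW_l]\big)\le C16^{-k-l}k/n .
\end{equation}

\emph{Step 3: the conditional variance.} Regard $A=\sqrt n(4^k\partial_iW_k\pm4^l\partial_iW_l)$ as an element of the Hilbert space $\mathcal H$ of square integrable functions of $Z_i$. It is a symmetric multi-affine function of the other $m-1$ inputs in the half-sample containing $i$. Put $\Upsilon=|A|_{\mathcal H}^2$. By polarization, \eqref{eq:goal} follows from $\Var(\Upsilon)\le Ck/n$.

Let $v_t$ be the variance of $\Upsilon$ when $t$ of these inputs are data and the rest are Gaussian, and let $v=\max_tv_t$. In the case $t=0$, the norm in $\mathcal H$ is the Euclidean norm of the gradient in $\gamma_i$. A unit direction supported on $\gamma_i$ has $|h|_*=m^{-1/2}$. Lemma~\ref{lem:deriv} therefore bounds the $L^4$ norm of $|A|_{\mathcal H}$ by $C$, and that of the operator norm of $\nabla A$ by $C/\sqrt n$. The Poincar\'e inequality gives $v_0\le C/n$.

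Now compare hybrids $t-1$ and $t$, which differ in one input $j$. Write $A=A_0+\delta$ with $\delta=\partial_jA$, so that
\[
\Upsilon=|A_0|_{\mathcal H}^2+2\langle A_0,\delta\rangle+|\delta|_{\mathcal H}^2 .
\]
The conditional mean $\E_j\Upsilon$ is the same in both hybrids, and so is the conditional variance $\Var_j\langle A_0,\delta\rangle$. By \eqref{eq:L4}, $\E|\delta|_{\mathcal H}^4\le Cn^{-2}$. Let $e$ and $e'$ be the values of $(\E\Var_j\Upsilon)^{1/2}$ in the two hybrids. It follows that
\[
|v_t-v_{t-1}|=|e^2-e'^2|,\qquad|e-e'|\le C/n .
\]
The Hoeffding decomposition of $\Upsilon$ has order at most $2k$, so $\sum_j\E\Var_j\Upsilon\le2kv$ in every hybrid. In one of our two hybrids, input $j$ belongs to a class of at least $(m-1)/2$ identically distributed inputs. By symmetry, $\min\{e,e'\}^2\le Ckv/n$. Summing over $t$ gives
\[
v\le v_0+C(kv/n)^{1/2}+C/n .
\]
Since $v$ is finite, $v\le Ck/n$.
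\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=\log n$, $\rho=r_n/\ell^2$ and $\delta=\ell\rho$. Note that $\rho\ge n^{-1/8}$. We may assume that $r_n$ is smaller than a suitable constant, and then $\log N\le C\ell$.

\emph{Step 1: uncorrelated replicates.} Define $F=(F_0,\dots,F_B)$, with $F_b\in\R^N$, by
\[
F_{0j}=\frac{a_j^\top\{U(S_1)+U(S_1^c)\}}{2\sigma_j},\qquad F_{bj}=\frac{a_j^\top\{U(S_b)-U(S_b^c)\}}{2\sigma_j}\quad(b\ge1).
\]
The covariance of $U(S)$ and $U(S')$ depends only on $|S\cap S'|$, and it vanishes for disjoint sets. For $b\ne b'$, all four intersections of $S_b,S_b^c$ with $S_{b'},S_{b'}^c$ have size $m/2$. Hence $F_0,\dots,F_B$ are uncorrelated, and each has the covariance of $G$. Let $\mathbf G$ consist of $B+1$ independent copies of $G$. Then $\Cov(F)=\Cov(\mathbf G)$.

Recall that $\sigma_j^2\ge\underline\lambda|a_j|^2/n$. By Proposition~\ref{prop:oracle}, with probability at least $1-C/n$,
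\begin{equation}\label{eq:close}
\max_j|a_j^\top(\widetilde\beta-\beta)/\sigma_j-F_{0j}|+\max_{b\ge1,\,j}|a_j^\top D_b/\sigma_j-F_{bj}|\le C/n .
\end{equation}

\emph{Step 2: test functions.} For $x=(x_0,\dots,x_B)$ put
\[
[x]=\max\Big\{|x_0|_\infty,\ \Big(\frac1B\sum_{b\ge1}|x_b|_\infty^2\Big)^{1/2}\Big\},\qquad u_{jk}(x)=\frac1B\sum_{b\ge1}(x_{bj}+x_{bk})^2 .
\]
Let $\mu_{jk}=\E(G_j+G_k)^2\le4$. Fix a smooth nondecreasing $\omega$ that is the identity on $(-\infty,5]$ and constant on $[7,\infty)$. Let $(v_\alpha)$ be one of the two families
\[
\text{(a) }\ \pm x_{0j},\qquad\qquad\text{(b) }\ \pm\{\omega(u_{jk}(x))-\mu_{jk}\}.
\]
For $i=1,2,3$, the $i$th derivative of $v_\alpha$ in a direction $h$ is at most $C[h]^i$ in absolute value. The entries of the gradient and of the Hessian of $v_\alpha$ have absolute sum at most $C$. For family (b) these facts follow from Cauchy--Schwarz, because the derivatives vanish unless $u_{jk}\le7$.

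Let $M\le2N^2$ be the size of the family and $\theta=\delta^{-1}\log M$. The function $\theta^{-1}\log\sum_\alpha e^{\theta v_\alpha}$ exceeds $\max_\alpha v_\alpha$ by at most $\delta$. The entries of its $i$th derivative with respect to $(v_\alpha)$ have absolute sum at most $C\theta^{i-1}$. Composing it with a smooth step of width $\delta$ gives, for each $t$, a function $\varphi$ with
\[
\mathbf 1\{\max_\alpha v_\alpha>t+2\delta\}\le\varphi\le\mathbf 1\{\max_\alpha v_\alpha>t\}.
\]
Since $\ell/\delta=1/\rho$, the Hessian of $\varphi$ has absolute sum at most $C\rho^{-2}$. Its second order Taylor remainder is at most $C\min\{([h]/\rho)^2,([h]/\rho)^3\}$. We claim that
\begin{equation}\label{eq:claim}
|\E\varphi(F)-\E\varphi(\mathbf G)|\le C\rho\sqrt\ell .
\end{equation}

\emph{Step 3: Gaussian inputs.} Replace $Z_1,\dots,Z_n$ by $Z_1',\dots,Z_n'$ one at a time, and call the final vector $F'$. At step $i$, expand $\varphi$ around $F|_{z_i=0}$. The increment $\partial_iF$ is linear in the $i$th input, so the terms of order one and two have the same expectation before and after the replacement.

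Write $\partial_iF=h'+h''$, where $h'$ comes from $U_1$ and $h''$ from the $U_k$ with $k\ge2$. Since $p,s\in[2,3]$, the Taylor remainder is at most $C\{([h']/\rho)^s+([h'']/\rho)^p\}$. Jensen's inequality gives $\E[h'']^p\le2\max_b\E|h_b''|_\infty^p$, and similarly for $h'$. By Lemma~\ref{lem:infl},
\[
|\E\varphi(F)-\E\varphi(F')|\le C\rho^{-s}\frac{N^{s/q_x}}{n^{s/2-1}}+C\rho^{-p}\Big(\frac dn\Big)^{p/2}\frac{N^{p/q_x}}{n^{p/2-1}}\le C\rho .
\]

\emph{Step 4: from $F'$ to $\mathbf G$.} For coordinates $\nu,\nu'$ of $F'$, and an independent copy $\gamma^*$ of $\gamma$, define
\[
\tau_{\nu\nu'}(\gamma)=\int_0^1\big\langle\nabla F'_\nu(\gamma),\,\E_{\gamma^*}\nabla F'_{\nu'}(t\gamma+\sqrt{1-t^2}\,\gamma^*)\big\rangle\,dt .
\]
Gaussian integration by parts gives $\E[F'_{\nu'}g(F')]=\sum_\nu\E[\partial_\nu g(F')\tau_{\nu\nu'}]$ for smooth $g$. In particular $\E\tau=\Cov(F')=\Cov(\mathbf G)$. Differentiating $\E\varphi(\sqrt u\,F'+\sqrt{1-u}\,\mathbf G)$ in $u$, with $\mathbf G$ independent of $F'$, we obtain
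\[
|\E\varphi(F')-\E\varphi(\mathbf G)|\le C\rho^{-2}\,\E\max_{\nu,\nu'}|\tau_{\nu\nu'}-\E\tau_{\nu\nu'}| .
\]
For large $n$, Lemma~\ref{lem:deriv} applies with $r=2\ell$. It shows that the gradient of each $F'_\nu$ has $L^{2\ell}$ norm at most $C$, and that the operator norm of its Hessian has $L^{2\ell}$ norm at most $C/\sqrt n$. Hence $\||\nabla\tau_{\nu\nu'}|\|_\ell\le C/\sqrt n$.

The Gaussian inequality $\|g-\E g\|_r\le C\sqrt r\,\||\nabla g|\|_r$, valid for $r\ge2$ \citep{Pisier}, now gives $\|\tau_{\nu\nu'}-\E\tau_{\nu\nu'}\|_\ell\le C(\ell/n)^{1/2}$. There are at most $n^C$ pairs $(\nu,\nu')$, so the expected maximum has the same order. Since $\rho^{-2}n^{-1/2}\le\rho$, this proves \eqref{eq:claim}.

\emph{Step 5: studentization.} Nazarov's inequality states that $\Psi(t+\eta)-\Psi(t)\le C\eta\sqrt{\log(2N)}$ \citep{CCK17}. Together with \eqref{eq:claim} for family (a), it gives
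\begin{equation}\label{eq:F0}
\sup_t|\Pp(|F_0|_\infty\le t)-\Psi(t)|\le C\delta\sqrt\ell .
\end{equation}
Next, $u_{jk}(\mathbf G)$ is distributed as $\mu_{jk}\chi_B^2/B$. So $\max_{j,k}|u_{jk}(\mathbf G)-\mu_{jk}|\le C(\ell/B)^{1/2}\le C\delta$ with probability at least $1-1/n$. By \eqref{eq:claim} for family (b),
\[
\max_{j,k}|\omega(u_{jk}(F))-\mu_{jk}|\le C\delta<1
\]
with probability at least $1-Cr_n$. On this event $\omega(u_{jk}(F))<5$, so $\omega$ can be dropped. Polarization and \eqref{eq:close} then give, with probability at least $1-Cr_n$,
\begin{equation}\label{eq:cov}
\max_{j,k}\frac{|a_j^\top(\widehat\Xi-\Xi)a_k|}{\sigma_j\sigma_k}\le C\delta .
\end{equation}
This proves the claim about $\widehat\sigma_j$.

By \eqref{eq:F0}, $|F_0|_\infty\le C\sqrt\ell$ with probability at least $1-Cr_n$. On all these events the studentized maximum is within $C\delta\sqrt\ell$ of $|F_0|_\infty$. By \eqref{eq:F0} and Nazarov's inequality, the Kolmogorov distance is at most $Cr_n+C\delta\ell\le Cr_n$.
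\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Again we may assume that $r_n$ is small. On the event \eqref{eq:cov}, the conditional covariance of $\widehat G$ differs from $\Cov(G)$ by at most $C\delta$ in each entry. We use Proposition 2.1 of \citet{CCKK}: if two centered Gaussian vectors in $\R^M$ have unit variances and their covariances differ entrywise by at most $\Delta$, then their distribution functions differ by at most $C\Delta^{1/2}\log M$. Applied to $(G,-G)$ and $(\widehat G,-\widehat G)$, it gives
\[
\sup_t|\widehat\Psi(t)-\Psi(t)|\le\eta:=C\delta^{1/2}\ell=C(r_n\log n)^{1/2}.
\]
On the same event, $\widehat t_\alpha$ lies between the $(1-\alpha-\eta)$- and $(1-\alpha+\eta)$-quantiles of the continuous function $\Psi$. Apply Theorem~\ref{thm:main} at these two deterministic points.
\end{proof}

\section{Proof of the Result from Section~\ref{sec:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
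Give $\beta$ the prior $N(0,\tau^2I)$ and let $\mathbf X$ be the design matrix. The posterior of $\beta_1$ is Normal, with precision
\[
\pi_\tau=\min_{x:\,x_1=1}\{|\mathbf Xx|^2+\tau^{-2}|x|^2\}.
\]
The left side in the theorem is therefore at most $\E[2\Phi(t\sqrt{\pi_\tau})-1]$. As $\tau\to\infty$, $\sqrt{\pi_\tau}$ decreases to the distance from the first column of $\mathbf X$ to the span of the others. This distance is almost surely zero when fewer than $d$ rows are nonzero. By Markov's inequality, at least $d$ rows are nonzero with probability at most $3n/(\kappa d)$. When $\kappa=3$, the distance is distributed as $\chi_{n-d+1}$.
\end{proof}

\section{Proof of the Auxiliary Result}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:infl}]
Write $r=q_x$.

\emph{Step 1: one input.} Let $\zeta\in\R^N$ be centered, and let $\zeta'$ be centered Gaussian with the same covariance. For $2\le p\le r$, Jensen's and Minkowski's inequalities give
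\begin{equation}\label{eq:g1}
\E|\zeta'|_r^p\le C\Big\{\sum_j(\E\zeta_j^2)^{r/2}\Big\}^{p/r}\le C(\E|\zeta|_r^2)^{p/2}\le C\,\E|\zeta|_r^p .
\end{equation}
For $p$ and $N$ as in the lemma, we claim that for every $x\in\R^N$,
\begin{equation}\label{eq:g2}
\E|x+\zeta|_r^p\le\E|x+\sqrt2\,\zeta'|_r^p+C\,\E|\zeta|_r^p .
\end{equation}
If $p=4$ and $N=1$, expand and use $4|x\zeta^3|\le2x^2\zeta^2+2\zeta^4$.

Suppose that $p\le3$. By H\"older's inequality, the $j$th derivative of $|\cdot|_r^p$ at $x\ne0$ in a direction $h$ is at most $C|x|_r^{p-j}|h|_r^j$, for $j\le3$. Its second order Taylor remainder is therefore at most $C|h|_r^p$. Indeed, if $|h|_r\le|x|_r/2$ use the third derivative, and otherwise bound each term separately. The terms of order at most two have equal expectations for $\zeta$ and $\zeta'$. With \eqref{eq:g1}, this proves \eqref{eq:g2} without the factor $\sqrt2$. By convexity that factor only increases the right side.

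By \eqref{eq:g1}, we may assume that the inputs in $J$ are data. Let $\mathcal D$ be the set of the other data inputs in the hybrid. Apply \eqref{eq:g2} to them one at a time, conditionally on the rest. For any multi-affine $F$ this yields
\begin{equation}\label{eq:iter}
\E|\partial_JF|_r^p\le\sum_{I\subset\mathcal D}C^{|I|}\,\E|\partial_{J\cup I}F|_r^p ,
\end{equation}
where on the right the inputs in $J\cup I$ are data and every other input is $Z_i'$ or $\sqrt2Z_i'$.

\emph{Step 2: a fixed set of data inputs.} Let $K=J\cup I$ have size $l\le k$; for $l>k$ we have $\partial_KU_k=0$. There are at most $k^l$ ways to place the indices of $K$ in the $k$ positions of the product that defines $U_k$. Sum over the remaining indices by the device in \eqref{eq:phase}. This expresses $\partial_KU_k$ as $m^{k-l}/(m)_k\le2^km^{-l}$ times a sum of at most $k^l$ terms of the form $\pm\E_w(\text{product})$.

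Each product consists of $k-1$ matrices followed by a vector. Of its factors, $l$ come from distinct observations. The other $k-l$ are components of $\bar z=m^{-1}\sum_{i\in S\setminus K}c_iZ_i'$, with $|c_i|\le2\sqrt2$.

For a fixed complex vector $v$ and matrix $M$, assumption (X) gives
\[
\|v^\top X\|_r\le K_x|v|,\qquad\big\||X|\big\|_r\le K_x\sqrt d,\qquad\big\||AMX|_r\big\|_r\le K_xN^{1/r}\|M\|_\op .
\]
Since $Hv=X(X^\top v)-v$ and $\xi=X\varepsilon$, H\"older's inequality gives
\begin{align*}
\big\||Hv|\big\|_p&\le C\sqrt d\,|v|,&\big\||AMHv|_r\big\|_p&\le CN^{1/r}\|M\|_\op|v|,\\
\big\||\xi|\big\|_p&\le C\sqrt d,&\big\||AM\xi|_r\big\|_p&\le CN^{1/r}\|M\|_\op .
\end{align*}
The bounds for $\xi$ need only $p\le q_{xy}$. With \eqref{eq:g1}, this proves the last sentence of the lemma.

Condition on $w$ and the Gaussians, and integrate the data factors one at a time. Use the right column for the leftmost data factor and the left column for the others. The conditional $L^p$ norm of $|A\cdot\text{product}|_r$ is at most $C^lN^{1/r}d^{(l-1)/2}|\bar z|_\Z^{k-l}$. Lemma~\ref{lem:norm} then gives
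\[
\Big\|\big|\sqrt m\,A\,\partial_KU_k\big|_r\Big\|_p\le(Ck)^l\,20^{-k}N^{1/r}m^{-l/2}\eta_k .
\]
For $k\ge2$, the factor $\eta_k$ comes from $(d/m)^{(l-1)/2}$ when $l\ge2$, and from the second bound in Lemma~\ref{lem:norm} when $l=1$.

\emph{Step 3: summation.} Insert this bound in \eqref{eq:iter}. The sum over $I$ multiplies the bound for $I=\emptyset$ by at most
\[
(1+Ck^pm^{-p/2})^m\le\exp(CL^pm^{1-p/2})\le C,
\]
because $p>2$. Finally, $k^220^{-k}\le C10^{-k}$.
\end{proof}

\end{document}
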